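# Pressure Fronts in 1D Nonlinear Lattices at Arbitrary Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travelling pressure fronts are proved to exist in anharmonic chains at every positive damping and every amplitude. Previously their existence was known only for sufficiently strong linear damping. The result covers strain-dependent and radiative damping, hard cores, granular contacts and a class of nonconvex force laws. For a sigmoidal force, an equal-area rule decides exactly when the front exists for all damping constants. The total variation of the profile diverges as the damping vanishes. For a concave force and linear damping, a monotone front is unique among monotone fronts and asymptotically stable, whatever its amplitude.

## I. The model

A piston driven into a chain of atoms or elastic beads creates a compressed region, bounded by a moving front. Aubry and Proville [1], motivated by the light emitted at strong impacts, showed that the velocity of a steady front and the power it dissipates do not depend on the damping. Their derivation assumes that the steady front exists, which they observed numerically. Here we remove this assumption.

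Let $u_n$ be the position of atom $n$ and $v_n=u_{n+1}-u_n$. We consider

$$\ddot u_n-\tau_0\dddot u_n=T_n-T_{n-1},\qquad T_n=\mathcal V'(v_n)+\gamma(v_n)\dot v_n .\tag{1}$$

Here $\mathcal V$ is the coupling potential, $\gamma(v)\ge0$ is a dashpot coefficient, and $\tau_0\ge 0$ measures an Abraham–Lorentz force. Both damping forces vanish in uniform motion. The main model of [1] has constant $\gamma$ and $\tau_0=0$; we call this *linear damping*. A front is a solution $v_n(t)=g(n-ct)$ whose hull function $g$ has distinct limits $v_\pm$ at $\pm\infty$.

Without damping, an impact generally produces a spreading oscillatory region [2], and steady fronts occur only for special end states [3]. Damped granular fronts were studied numerically and by formal expansions in [4]. The closest rigorous result is that of Herrmann, James and Matthies [5]. In our sign convention, they assume linear damping and $\mathcal V\in C^{2,\beta}[v_-,v_+]$, with $\mathcal V'$ increasing and strictly concave. They prove that a monotone, exponentially converging front exists for all sufficiently large $\gamma$, and that it is unique near the continuum profile. Their implicit function argument does not reach moderate or weak damping, where the front oscillates.

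Our proof uses a topological degree on a finite window, a device familiar from flame propagation [6], and a Lyapunov function of the type introduced for nonlocal equations in [7,8]. When $\gamma\equiv0$ the hull equation is of neural field type, for which existence theories are available [8,9]. The dashpot term lies outside those theories, because its derivative appears only inside a convolution.

## II. Continuous Model

Fix $v_-<v_+$ with $\mathcal V'(v_-)<\mathcal V'(v_+)$, and put $\delta=v_+-v_-$. Define the velocity $c>0$, the chord $L$ and the area $\mathcal S$ by

$$c^2=\frac{\mathcal V'(v_+)-\mathcal V'(v_-)}{\delta},\qquad L(v)=\mathcal V'(v_+)+c^2(v-v_+),\qquad \mathcal S(v)=\int_v^{v_+}(\mathcal V'-L).$$

The relations of [1] state that a front has velocity $c$, impact velocity $c\delta$ and dissipated power $c\,\mathcal S(v_-)$. We make three assumptions.

**(H1)** $\mathcal V\in C^2(v_c,\infty)$ with $-\infty\le v_c<v_-$. If $v_c$ is finite (a hard core), then $\mathcal V(v)\to+\infty$ as $v\downarrow v_c$. Moreover $\mathcal V'>L$ on $(v_-,v_+)$, and $\mathcal V''(v_+)<c^2<\mathcal V''(v_-)$.

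**(H2)** $\mathcal V'-L$ has finitely many zeros and is bounded away from zero near both ends of $(v_c,\infty)$. No zero $v_*$ satisfies $0<\mathcal S(v_*)<\mathcal S(v_-)$.

**(H3)** $\gamma$ is continuous, and bounded near $v_c$ if $v_c$ is finite. One of the following holds:

- (a) $\tau_0+\inf\gamma>0$.
- (b) $\tau_0=0$ and $v_c=-\infty$. For some $v_0\ge v_+$, we have $\mathcal V''=\gamma=0$ on $[v_0,\infty)$ and $\gamma>0$ on $(-\infty,v_0)$. Also $\liminf_{v\to-\infty}\gamma>0$.

Case (b) describes beads that lose contact at $v_0$. We rescale by

$$f(r)=\frac{\mathcal V'(v_+)-\mathcal V'(v_+-\delta r)}{c^2\delta},\qquad b(r)=\frac{\gamma(v_+-\delta r)}{c},\qquad \tau=c\tau_0,$$

for $r<r_c=(v_+-v_c)/\delta$. Let $F$ and $B$ be the primitives of $f$ and $b$ that vanish at $0$, and set

$$h(r)=f(r)-r,\qquad U(r)=\frac{r^2}{2}-F(r)=\frac{\mathcal S(v_+-\delta r)}{c^2\delta^2},\qquad d=U(1)>0 .$$

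Then $h(0)=h(1)=0$, $h<0$ on $(0,1)$, and $h'(0)<0<h'(1)$. By (H2), $U$ takes no value in $(0,d)$ at a zero of $h$.

For $0\le s\le1$ define

$$A_s\phi(x)=\int_{-1/2}^{1/2}\phi(x+sy)\,dy,\qquad \nabla_s\phi(x)=\phi(x+\tfrac s2)-\phi(x-\tfrac s2),$$

so that $sA_s\phi'=\nabla_s\phi$. We omit the index when $s=1$. The operator $\Lambda=A^2$ is convolution with $\max(1-|x|,0)$. Substitution shows that

$$v_n=v_+-\delta R(n-ct),\qquad \dot u_n=c\delta\,W(n-\tfrac12-ct)$$

solves (1) if the following system holds with $s=1$:

$$\tau W'+W=A_s\sigma,\qquad R=A_sW,\qquad \sigma=f(R)-s\,b(R)R'.\tag{2}$$

From now on a *front* is a $C^1$ solution of (2) with $s=1$, $W(-\infty)=1$ and $W(+\infty)=0$. For linear damping this is equivalent to the hull equation of [1] integrated twice, with $W=A\sigma$.

In the continuous model all averages are replaced by the identity, and the profile solves $(\tau+b(R))R'=h(R)$. Under (H3a) this equation clearly has a solution decreasing from $1$ to $0$. On the lattice the profile can overshoot and oscillate. Nevertheless the following holds.

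**Theorem 1.** *Under (H1)–(H3), the chain (1) has a front of velocity $c$ joining $v_-$ to $v_+$. Its mean dissipated power is $c\,\mathcal S(v_-)$.*

If $\mathcal V'''<0$, as assumed in [1], then $\mathcal V'-L$ is strictly concave, so the chord conditions in (H1) and (H2) are automatic. In that model a front therefore exists for every $\gamma>0$ and every impact velocity. The theorem also covers:

- the Lennard-Jones potential, when $v_+$ does not exceed its inflection point;
- Hertz contacts $\mathcal V'=-(-v)_+^{\alpha}$, $\alpha>1$, with $v_+\le0$ and either linear damping or the Kuwabara–Kono law $\gamma\propto(-v)_+^{\alpha-1}$ considered in [4];
- the force $\mathcal V'=v+\beta v^3$, $\beta>0$, with $v_+\le0$. Here the third zero $v_*=-v_--v_+$ has $v_*-v_+\ge\delta$, and hence $\mathcal S(v_*)\ge\mathcal S(v_-)$.

## III. Pressure Fronts in the Discrete Model: Existence

We first take $\tau>0$, truncate the nonlinearities, and solve (2) on a finite window by continuation from $s=0$. We then remove the window, the truncation and, if $\tau_0=0$, the auxiliary $\tau$.

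**A Lyapunov function.** Let $I$ be $\mathbb R$ or $[-\ell,\ell]$ with $\ell\ge1$. A *solution on $I$* is a continuous function $W$ on $\mathbb R$ that is $C^1$ on $I$, satisfies the first equation of (2) there, and is constant on each component of $\mathbb R\setminus I$. Define

$$H=\frac{W^2}{2}-F(R)-J,\qquad J(x)=\int_{-1/2}^{1/2}\int_{x-sy}^{x}W'(\xi)\,\sigma(\xi+sy)\,d\xi\,dy .$$

Differentiation gives $J'=W'A_s\sigma-\sigma R'$. Also $W'(W-A_s\sigma)=-\tau W'^2$, on $I$ by (2) and outside $I$ because $W'=0$. Hence, almost everywhere on $\mathbb R$,

$$H'=-\tau W'^2-s\,b(R)R'^2\le0 .\tag{3}$$

The window thus creates no boundary term. The value $H(x)$ depends only on $W$ in $[x-1,x+1]$, and equals $U(e)$ if $W\equiv e$ there.

For a front, $R'=\nabla W\to0$ at infinity, and then $W'\to0$ by (2). Integrating (3) gives

$$\int_{\mathbb R}\big(\tau W'^2+b(R)R'^2\big)\,dx=d .\tag{4}$$

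The time average of $\sum_n(\tau_0\ddot u_n^2+\gamma(v_n)\dot v_n^2)$ is $c^3\delta^2$ times this integral, that is $c\,\mathcal S(v_-)$. This recovers the power formula of [1].

**Truncation.** Choose $\eta\in(0,\frac14)$ with $1+\eta<r_c$, such that $U>0$ for $0<|r|\le\eta$ and $U<d$ for $0<|r-1|\le\eta$. Choose a compact interval $K_0=[a_0,a_1]\subset(-\infty,r_c)$ containing $[-\eta,1+\eta]$, such that $|h|\ge h_0>0$ outside its interior.

For a compact interval $K=[r_-,r_+]$ with $K_0\subset K\subset(-\infty,r_c)$, the *truncated problem* is obtained by continuing $h$ and $b$ as constants outside $K$, and putting $f=r+h$. This does not change the zeros of $h$ or the values of $U$ at them. It makes $h$ bounded and $f,B$ globally Lipschitz.

We work in two settings:

- **(I)** The problem is truncated, $\tau>0$ is fixed, and $s\in[0,1]$.
- **(II)** The problem is not truncated, $s=1$, $I=\mathbb R$ and $\tau\in[0,1]$. Moreover $f'=0$ wherever $b=0$, and $R$ stays in a fixed compact subset of $(-\infty,r_c)$.

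Call a family of solutions *regular* if $W$ and $W'$ are uniformly bounded and $W'$ is uniformly equicontinuous on $I$.

**Lemma 1.** *In either setting, a solution on $\mathbb R$ with constant $H$ is a constant zero of $h$. A regular solution on $\mathbb R$ has limits $e_\pm$ at $\pm\infty$, which are zeros of $h$, and $H(\pm\infty)=U(e_\pm)$.*

*Proof.* Let $H$ be constant. If $\tau>0$, then (3) gives $W'=0$. If $\tau=0$, it gives $b(R)R'=0$, hence $f'(R)R'=0$. Then $\sigma$ is constant, and so is $W=A\sigma$. A constant solution is a zero of $h$.

For a regular solution, $H$ is bounded and monotone. Every sequence of translates going to $+\infty$ has a subsequence converging in $C^1_{\rm loc}$ to a solution with constant $H$, that is, to a zero of $h$. There are finitely many zeros and $W$ is continuous, so $W$ converges to one of them, and $W'\to0$. The same holds at $-\infty$. ∎

Call a solution *admissible* if

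$$W(0)=\tfrac12,\qquad |W(-\infty)-1|\le\eta,\qquad |W(+\infty)|\le\eta,$$

and, when $I=\mathbb R$, if it is also a front. By (3) and the choice of $\eta$, an admissible solution has $0\le H\le d$.

**Lemma 2.** *In setting (I), admissible solutions on $[-\ell,\ell]$ form a regular family, uniformly in $s$ and $\ell$. They satisfy*

$$|h(W(x))|\le C\,\|W'\|_{L^2(x-2,x+2)}\qquad(x\in I).\tag{5}$$

*Proof.* Write (2) as

$$\tau W'=A_sf(R)-\nabla_sB(R)-W.\tag{6}$$

Take a unit interval in $I$ containing $x$. On it, the right side of (6) differs from $h(W(x))$ by at most a constant times the oscillation of $W$ on $[x-2,x+2]$. Integrating over the unit interval and using the Cauchy–Schwarz inequality gives (5).

By (3), $\int W'^2\le d/\tau$. Squaring and integrating (5) then gives $\int_Ih(W)^2\le C$. Therefore

$$\Big|\int_{1/2}^{W(x)}|h(r)|\,dr\Big|\le\int_I|h(W)W'|\le C.$$

Since $|h|\ge h_0$ outside $K_0$, we obtain $|W|\le M$, with $M\ge1$ independent of $s$ and $\ell$. By (6), $W'$ is uniformly bounded, and then uniformly Lipschitz on $I$. ∎

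The next lemma shows that a front cannot split into several fronts.

**Lemma 3.** *Let $W_k$ be a regular sequence of admissible solutions, either in setting (I) on windows with $\ell_k\to\infty$, or in setting (II) with $\tau_k\to0$. Along a subsequence, $W_k$ converges in $C^1_{\rm loc}$ to a solution on $\mathbb R$ with limits $1$ at $-\infty$ and $0$ at $+\infty$. Along it, $W_k(-\infty)\to1$ and $W_k(+\infty)\to0$.*

*Proof.* By the Arzelà–Ascoli theorem we may assume that $s_k$ converges and that $W_k\to W$ in $C^1_{\rm loc}$. The limit is a regular solution on $\mathbb R$, and $H_k\to H$ locally uniformly. Since $h(\frac12)\neq0$, $W$ is not constant. Lemma 1 gives

$$0\le U(e_+)<U(e_-)\le d .$$

By (H2), $U(e_+)=0$ and $U(e_-)=d$.

Each $H_k$ is nonnegative and nonincreasing, and $H(+\infty)=0$. Hence $H_k(x_k)\to0$ for every sequence $x_k\to+\infty$. In particular $U(W_k(+\infty))\to0$, so $W_k(+\infty)\to0$.

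Suppose $e_+\ne0$. Choose $\rho$ strictly between $0$ and $e_+$ with $h(\rho)\neq0$. By the intermediate value theorem there are points $x_k\to+\infty$, lying in the respective intervals $I$, with $W_k(x_k)=\rho$. The decrease of $H_k$ over $[x_k-a,x_k+a]$ tends to zero for every fixed $a$.

In setting (I), this contradicts (3) and (5). In setting (II), a subsequence of $W_k(x_k+\cdot)$ converges to a solution with constant $H$ that takes the value $\rho$, contradicting Lemma 1. Thus $e_+=0$. The argument at $-\infty$ is the same, with $d-H_k$ in place of $H_k$. ∎

**The degree argument.** In setting (I), extend each $W\in C[-\ell,\ell]$ by its end values and define

$$\mathcal T_sW(x)=\frac12+\frac1\tau\int_0^x\big[A_sf(A_sW)-\nabla_sB(A_sW)-W\big].$$

The map $(s,W)\mapsto\mathcal T_sW$ is continuous, and it takes bounded sets to bounded equi-Lipschitz sets. It is therefore a compact homotopy. Its fixed points are the solutions on $[-\ell,\ell]$ with $W(0)=\frac12$. Put

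$$\Omega_\ell=\{W:\ \|W\|_\infty<M+1,\ |W(-\ell)-1|<\eta,\ |W(\ell)|<\eta\}.$$

For large $\ell$, no $\mathcal T_s$ has a fixed point on $\partial\Omega_\ell$. Indeed, Lemma 2 excludes $\|W\|_\infty=M+1$. A sequence of fixed points with $\ell_k\to\infty$ and equality in one of the end conditions would contradict Lemma 3.

At $s=0$ the only fixed point is the solution of $\tau W'=h(W)$ with $W(0)=\frac12$. It decreases from $1$ to $0$, so it lies in $\Omega_\ell$ for large $\ell$. Since $h$ is bounded, $\mathcal T_0$ has bounded range, and $\mathrm{Id}-\mathcal T_0$ has Leray–Schauder degree $1$ on a large ball. By excision and homotopy invariance,

$$\deg(\mathrm{Id}-\mathcal T_1,\Omega_\ell,0)=1 .$$

Thus $\mathcal T_1$ has a fixed point in $\Omega_\ell$ for every large $\ell$. By Lemma 3, *every truncated problem with $\tau>0$ has a front.*

**Removing the truncation.** If $\tau_0>0$, we keep $\tau=c\tau_0$. If $\tau_0=0$, we let $\tau$ range over $(0,1]$.

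**Lemma 4.** *There is a choice of $K$ for which, for all these $\tau$, every front of the truncated problem has $R(\mathbb R)\subset K$.*

*Proof.* All constants below are independent of $K$ and $\tau$. By (H3), the truncated $b$ and $B$ are bounded on bounded sets, uniformly in $K$. With a hard core, $F\to+\infty$ at $r_c$ forces $h\ge h_0$ on $[a_1,r_c)$. Thus, with or without a hard core, the truncated $h$ is uniformly bounded below on bounded sets.

Write $\Lambda R-R=(N*R)'$, where $N$ is the bounded function supported in $[-1,1]$ whose derivative is the kernel of $\Lambda$ minus the Dirac mass. Applying $A$ to (2) gives

$$\Lambda h(R)=Q',\qquad Q=\tau R-N*R+\Lambda B(R).\tag{7}$$

The value $Q(x)$ depends only on $R$ in $[x-1,x+1]$.

*Step 1: excursions.* Let $(x_1,x_2)$ be a component of $\{R>a_1\}$ or, under (H3a), of $\{R<a_0\}$. It is bounded, since $R$ tends to $1$ and $0$. Equation (4) gives

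$$\int_{x_1}^{x_2}R'^2\le E$$

for a uniform constant $E$. When $\tau_0>0$ this follows from $\|R'\|_2\le\|W'\|_2$. Otherwise it follows from the positive lower bound for $b$ on the excursion.

Suppose $x_2-x_1>2$. On $[x_1,x_1+2]$ and $[x_2-2,x_2]$ we have $|R|\le\max_i|a_i|+\sqrt{2E}$. Hence $Q(x_1+1)$ and $Q(x_2-1)$ are bounded. Between these two points, $\Lambda h(R)$ has constant sign and modulus at least $h_0$. Integrating (7) gives $h_0(x_2-x_1-2)\le C$.

All these excursions therefore have bounded length, and by Cauchy–Schwarz bounded height. Under (H3a) we obtain $|R|\le C_1$, and under (H3b) we obtain $R\le C_1$. This proves the lemma under (H3a) when there is no hard core.

*Step 2: a bound on $|R|$ implies a bound on $|R'|$.* If $|R|\le C_1$, then $Q$ is bounded and $h(R)\ge-C$. Integrate (7) over $[x,x+1]$. The resulting weight on $h(R)$ is nonnegative, has total mass $1$, and is at least $\frac12$ on $[x,x+1]$. Consequently

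$$\int_x^{x+1}|h(R)|\le C .\tag{8}$$

So $A\sigma=Af(R)-\nabla B(R)$ is bounded. Since $W$ is a bounded solution of $\tau W'+W=A\sigma$, we have $\|W\|_\infty\le\|A\sigma\|_\infty$. Thus $|R'|=|\nabla W|\le C$.

*Step 3: the hard core.* By Steps 1 and 2, $\int|f(R)R'|\le C$ on each excursion above $a_1$. Hence $F(R)\le C_2$ there. Choose $r_+<r_c$ with $F(r_+)>C_2$, and $r_-<-C_1$. Then $R$ never reaches either end of $K$.

*Step 4: case (H3b).* Take $r_+>C_1$, and $r_-\le r_0=(v_+-v_0)/\delta$. Suppose that $m=\min R<r_-$. The original $f$ and $B$ are constant on $(-\infty,r_0]$. The truncated functions therefore satisfy $|B(R)|\le C$ and $f(R)\ge m-r_--C$. At a minimum point, where $R'=0$, (2) gives

$$m=\Lambda f(R)-\nabla AB(R)\ge m-r_--3C.$$

This is impossible once $r_-<-3C$. ∎

Lemma 4 proves Theorem 1 when $\tau_0>0$.

**The limit $\tau\to0$.** If $\tau_0=0$, we now have fronts of the untruncated problem for all $\tau\in(0,1]$, with $R$ in a fixed compact set. By (H3), we are in setting (II). Translate them so that $W(0)=\frac12$.

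We have $W=k_\tau*A\sigma$, where $k_\tau=\tau^{-1}e^{-x/\tau}\mathbf 1_{x>0}$ is a probability density. Since $A\sigma=Af(R)-\nabla B(R)$ is uniformly bounded, so are, successively,

$$W,\qquad R'=\nabla W,\qquad \sigma,\qquad W'=k_\tau*\nabla\sigma,\qquad R''=\nabla W'.$$

It follows that $\sigma$, and hence $W'$, is uniformly equicontinuous. The family is regular, and Lemma 3 gives a front with $\tau=0$. Theorem 1 is proved. ∎

## IV. Pressure Fronts at Weak Damping

In this section and the next the damping is linear, so $\tau=0$ and $b=\gamma/c$ is constant. The hull equation is

$$R+b\Lambda R'=\Lambda f(R).\tag{9}$$

The growing oscillations observed in [1] are unavoidable: *under (H1) and (H2), the total variation of any front tends to infinity as $\gamma\to0$.* Suppose instead that it stays bounded along a sequence $b\to0$. Then $R$ is uniformly bounded. Step 2 of Lemma 4 applies equally to the untruncated equation with $\tau=0$, and it bounds $R'$. By (4),

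$$d\le b\,\|R'\|_\infty\int|R'|\longrightarrow0,$$

a contradiction.

We next show that the area condition in (H2) is exact for sigmoidal forces such as $\mathcal V'=\tanh v$. A related loss of classical shock profiles is known for the modified KdV–Burgers equation [10].

**Theorem 2.** *Let $\mathcal V\in C^2(\mathbb R)$, with $\mathcal V''\ge0$ first strictly increasing and then strictly decreasing. Suppose $\mathcal V'=L$ at three points $v_*<v_-<v_+$. A front from $v_-$ to $v_+$ exists for every $\gamma>0$ if and only if $\mathcal S(v_*)\le0$. If $\mathcal S(v_*)>0$, there is no such front for any sufficiently small $\gamma$.*

*Proof.* The function $h$ has zeros $0<1<e$. By Rolle's theorem and unimodality, $h'$ has exactly two zeros, one in $(0,1)$ and one in $(1,e)$. So $h$ has the signs $+,-,+,-$ on the four intervals determined by $0,1,e$. Also $f$ is nondecreasing, and $|f(r)|\le\theta|r|+C$ with $\theta=\max(f'(0),f'(e))<1$. Thus (H1) holds and $U(e)<d$. If $U(e)\le0$, then (H2) holds and Theorem 1 applies.

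Now let $U(e)>0$, and suppose that fronts exist along a sequence $b\to0$. Equation (9) gives

$$(1-\theta-2b)\|R\|_\infty\le C,\qquad R'=\nabla Af(R)-b\nabla^2R .$$

The fronts are therefore uniformly bounded and Lipschitz. Translate each so that $0$ is the last point where $R=\frac12$. A subsequence converges to a bounded Lipschitz function with

$$R=\Lambda f(R),\qquad R(0)=\tfrac12,\qquad R\le\tfrac12\ \text{ on }[0,\infty).$$

Since $\inf R\ge f(\inf R)$, we have $R\ge0$.

The envelope $\bar R(x)=\sup_{y\ge x}R(y)$ is Lipschitz and nonincreasing. Because $f$ is nondecreasing, it satisfies $\bar R\le\Lambda f(\bar R)$. Hence $h\ge0$ at both of its limits, which forces $\bar R(+\infty)=0$ and $m=\bar R(-\infty)\in[1,e]$.

Put $p=f(\bar R)$. Multiply the inequality by $-p'\ge0$ and integrate, as in the computation of bistable wave speeds [9]. The symmetry of $\Lambda$ gives $-\int p'\Lambda p=\frac12f(m)^2$, so

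$$mf(m)-F(m)\le\tfrac12f(m)^2,\qquad\text{that is,}\qquad U(m)-\tfrac12h(m)^2\le0 .$$

But $(U-\frac12h^2)'=-hf'\le0$ on $[1,e]$. Hence $U(m)-\frac12h(m)^2\ge U(e)>0$, a contradiction. ∎

## V. Monotone Pressure Fronts: Uniqueness and Stability

**Theorem 3.** *Let $\mathcal V$ be $C^3$ near $[v_-,v_+]$, with $\mathcal V''>0$ and $\mathcal V'''<0$ on this interval, and let $\gamma>0$.*

*(i) Up to translation there is at most one monotone front.*

*(ii) Let $\bar u_n(t)$ be a monotone front, and take initial data*

$$u_n(0)=\bar u_n(0)+\phi^0_n,\qquad \dot u_n(0)=\dot{\bar u}_n(0)+\chi_n-\chi_{n-1}.$$

*If $\|\phi^0\|_{\ell^2}+\|\chi\|_{\ell^2}$ is small enough, the solution exists for all $t\ge0$, stays uniformly close to $\bar u$, and satisfies*

$$\sup_n\big(|u_n-\bar u_n|+|\dot u_n-\dot{\bar u}_n|\big)\to0\qquad(t\to\infty).$$

The data in (ii) include all small finitely supported perturbations of zero total momentum. The theorem applies in particular to the fronts of [5] for such potentials, at any amplitude. The proof adapts to the lattice the antiderivative method [11] and the effective velocity used for large viscous shocks in [12].

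*Proof of (i).* For a monotone front, $h(R)\le0$, and (7) shows that $h(R)$ is integrable. Since $|h(r)|\ge\kappa r(1-r)$ on $[0,1]$ for some $\kappa>0$, the profile approaches its limits integrably.

Given two monotone fronts, we can therefore translate one so that $z=R_1-R_2$ has integral zero. The function

$$a(x)=\int_0^1f'\big((1-t)R_2+tR_1\big)\,dt$$

is bounded below by a positive constant. It is nonincreasing, because $f''>0$ on $[0,1]$ and both profiles are nonincreasing. Subtracting the two equations (9) gives $z=\Lambda(az-bz')$, and integration yields $\int az=0$.

Put $y(x)=\int_{-\infty}^xaz$ and $q=y-bz$. Both vanish at $\pm\infty$, with $q'\in L^1$ and $z=\Lambda q'$. The symmetry of $\Lambda$ gives $\int qz=\int q\,\Lambda q'=0$. Thus

$$b\int z^2=\int yz=\int\frac{yy'}{a}=-\frac12\int y^2\Big(\frac1a\Big)'\le0,$$

and $z=0$. ∎

*Proof of (ii).* Write $\phi=u-\bar u$ and $z_n=\phi_{n+1}-\phi_n$. The perturbation is obtained by solving

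$$\dot\phi_n=\psi_n-\psi_{n-1}+\gamma(z_n-z_{n-1}),\qquad \dot\psi_n=\mathcal V'(\bar v_n+z_n)-\mathcal V'(\bar v_n),\tag{10}$$

with $\phi(0)=\phi^0$ and $\psi(0)=\chi-\gamma z(0)$. This system is locally well posed near the origin of $\ell^2\times\ell^2$.

Let $a_n(t)=\mathcal V''(\bar v_n(t))$. Each bond shortens as the monotone front passes, so $\dot a_n\ge0$. The functional

$$\mathcal E=\sum_n\Big(\phi_n^2+\frac{\psi_n^2}{a_n}\Big)$$

is equivalent to the squared norm of $(\phi,\psi)$. We have $\dot\psi_n=a_nz_n+O(z_n^2)$. After summation by parts, the terms $\sum\psi_nz_n$ cancel, leaving

$$\dot{\mathcal E}\le-2\gamma\|z\|^2-\sum_n\frac{\dot a_n}{a_n^2}\psi_n^2+C\mathcal E^{1/2}\|z\|^2\le-\gamma\|z\|^2$$

as long as $\mathcal E$ is small. Small solutions therefore stay small and exist globally, and $\int_0^\infty\|z\|^2dt<\infty$.

By (10), $\dot z$ and $\ddot\phi$ are bounded in $\ell^2$. Hence $\|z\|\to0$, and

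$$\sup_n\phi_n^2\le2\|\phi\|\,\|z\|\to0.$$

Since $\phi\to0$ uniformly and $\ddot\phi$ is bounded, $\dot\phi\to0$ uniformly as well. ∎

In summary, the front assumed by Aubry and Proville exists at every positive damping and every impact velocity in their model, so their damping-independent relations are realized throughout that range. The same is true for contact and radiative damping under (H1)–(H3). For sigmoidal forces, existence at all damping constants is decided by an equal-area rule. We have not proved uniqueness or stability of the oscillating fronts, nor convergence to a front from piston initial data.
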